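\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\exn}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ind}{{\bf 1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemo}{Lemma}
\newtheorem{rema}{Remark}

\title{An elementary proof of the strong Gaussian approximation for multicolor P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borovkov showed that a multicolor P\'olya urn with $N$ initial balls is approximated,
after $n$ draws, by a Brownian bridge and an independent Kiefer process, uniformly in the
number of colors and the initial composition. His proof relies on the Blackwell--MacQueen
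theorem and on the strong approximation theorems for the quantile and sequential empirical
processes. We prove the same result without quoting any of these. Both Gaussian processes
come from one lemma on one-dimensional random walks, proved by an integration by parts
and Chernoff's bound. We also give a short proof of Borovkov's bound
$c(n^{-1/2}+N^{-1/2})$ for the normal approximation of the urn composition on convex sets.
\end{abstract}

\section{Introduction and main results}

Consider a row of $N$ cells in which, at every step, a uniformly chosen cell splits in
two. Marks placed at positions $0<N_1<\cdots<N_d<N$ cut the row into $d+1$ segments, whose
lengths evolve like the numbers of balls of different colors in a P\'olya urn: a random
ball is drawn and is put back with another ball of its color. In the tissue growth models
of~\cite{BiLa09}, where this scheme arises, the initial number of cells can be very
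large. One therefore wants approximations that are uniform in the initial state.

Such approximations were found by Borovkov~\cite{Bo21}. His main result is
Theorem~\ref{T1} below, from which he derived functional limit theorems for the three
regimes $n\ll N$, $n\asymp N$ and $n\gg N$. Dean~\cite{De22} extended the limit theorems,
though not the strong approximation, to balanced urns by martingale methods.

The argument in~\cite{Bo21} is brief because its difficulty lies in the results it
quotes. Besides the Blackwell--MacQueen theorem~\cite{BlMa73}, these are the
Cs\"org\H{o}--R\'ev\'esz approximation of the quantile process~\cite{CsRe78}, which rests
on the Koml\'os--Major--Tusn\'ady (KMT) theorem for sums, and the KMT approximation of the
sequential empirical process by a Kiefer process~\cite{KoMaTu75}. The last one is a
two-parameter result. Its detailed treatment by Castelle and
Laurent-Bonvalot~\cite{CaLa98}, which includes local refinements, takes over fifty pages;
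see also~\cite{Ca09}. The simplified KMT proofs of Chatterjee~\cite{Ch12} and
Krishnapur~\cite{Kr20} concern the simple random walk and, in~\cite{Kr20}, the empirical
process of one sample size. They do not supply the two approximations needed here.
In this note we prove Borovkov's theorem from first principles, replacing both his
argument and the proofs of the three theorems behind it.

To state it, let $\Lambda_N^{d+1}$ be the set of vectors
$\bs\al=(\al_1,\ldots,\al_{d+1})$ of positive integers with sum~$N$, and let $\Lambda$ be
the union of these sets over $N>d\ge1$. Write
$\bs\xi^{\bs\al}(n)=(\xi_1(n),\ldots,\xi_{d+1}(n))$ for the composition after $n$ draws of
the urn started from~$\bs\al$, and put
\[
N_j:=\sum_{i\le j}\al_i,\qquad M_j(n):=\sum_{i\le j}\xi_i(n),\qquad
\mu_j:=\frac{\al_j}N,\qquad \hm_j:=\frac{N_j}N .
\]
Thus $M_j(n)$ is the position of the $j$th mark. A Brownian bridge $W^0(y)$ and a Kiefer
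process $K(y,t)$, $y\in[0,1]$, $t\ge0$, are continuous centered Gaussian processes with
covariances $y\wedge y'-yy'$ and $(y\wedge y'-yy')(t\wedge t')$, respectively.

\begin{theo}[\cite{Bo21}, Theorem 1]\label{T1}
There is a probability space carrying all the urn processes $\bs\xi^{\bs\al}$,
$\bs\al\in\Lambda$, Brownian bridges $W^{0,N}$, $N\ge1$, and a Kiefer process $K$
independent of the sequence of bridges, on which the following holds. For $N>d\ge1$,
$\bs\al\in\Lambda_N^{d+1}$, $n\ge2$ and $1\le j\le d$,
\begin{multline}\label{Main}
M_j(n)=(N+n)\hm_j+\frac n{N^{1/2}}W^{0,N}(\hm_j)+\frac{n\ln N}N R_j\\
+K\Bigl(\hm_j+\frac1{N^{1/2}}W^{0,N}(\hm_j)+\frac{\ln N}N R_j,\,n\Bigr)+R_j^*\ln^2n,
\end{multline}
where $R_j=R_j(\bs\al)$, $R_j^*=R_j^*(\bs\al,n)$ and, for an absolute constant $C<\infty$,
\begin{equation}\label{Rem}
\limsup_{N\to\infty}\max_{d,\bs\al,j}|R_j|\le C,\qquad
\limsup_{n\to\infty}\sup_{N\ge2}\max_{d,\bs\al,j}|R_j^*|\le C\qquad\mbox{a.s.}
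\end{equation}
The maxima are over $1\le d<N$, $\bs\al\in\Lambda_N^{d+1}$ and $1\le j\le d$.
\end{theo}

The main simplification is that no two-parameter estimate is needed. We couple a walk
with steps $0,\pm1$ to a Gaussian walk that is \emph{independent of the times at which
the first walk moves} (Lemma~\ref{L2}). Each Haar coefficient of the empirical measure, as
a function of the sample size, is such a walk, and it depends on the coarser coefficients
only through those times. So the coefficients can be coupled separately, and the Gaussian
walks come out independent. Adding $O(\ln n)$ errors of size $O(\ln n)$ gives the Kiefer
process. The same lemma with exponential steps gives the bridges. A second simplification
is that the usual fine comparisons of hypergeometric and normal tails are replaced by one
integration by parts (Lemma~\ref{L1}).

Several ideas are borrowed. The dyadic scheme of conditional quantile transforms, its use
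of hypergeometric laws, and the summation of squared deviations along nested intervals
belong to the Hungarian construction~\cite{KoMaTu75,Tu77,CaLa98}. The use of Stein kernels
of uniformly smoothed lattice variables, and inequality~\eqref{mom}, are due to
Chatterjee~\cite{Ch12}. He obtained the inequality for a coupling produced by the
Schauder--Tychonoff theorem, whereas we check it directly for the quantile coupling. Other
Stein kernel bounds for that coupling are given in~\cite{LaAu26}. A coupling with a
Brownian motion independent of a Poisson clock appears in~\cite{MeRi15}. Our realization
of the urn by points on an interval is the classical billiard table argument of Bayes.

The same Stein kernel formula also gives the other theorem of~\cite{Bo21}.

\begin{theo}[\cite{Bo21}, Theorem 2]\label{T2}
Fix $d\ge1$ and $0<\delta<1/(d+1)$. There is a constant $c=c(d,\delta)$ such that, for all
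$N>d$, $n\ge1$, $\bs\al\in\Lambda_N^{d+1}$ with $\min_j\al_j\ge\delta N$, and all convex
Borel $A\subset\R^d$,
\[
\biggl|\pr\biggl(\Bigl(\frac{M_j(n)-(N+n)\hm_j}{(n(N+n)/N)^{1/2}}\Bigr)_{j=1}^d\in A\biggr)
-\pr\Bigl(\bigl(W^0(\hm_j)\bigr)_{j=1}^d\in A\Bigr)\biggr|\le c(n^{-1/2}+N^{-1/2}).
\]
\end{theo}

Here we need neither the multivariate Berry--Esseen theorem nor the normal approximation
for sample quantiles used in~\cite{Bo21}. Instead we add uniform noise and work in total
variation, as Carter~\cite{Ca02} did for multinomial laws.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
In this proof, $c$ and the constants implied by $O(\cdot)$ are absolute, and may change
from one occurrence to the next.

Let $S(k)=X_1+\cdots+X_k$, where the $X_i+1$ are independent standard exponential
variables. The points
\[
V_{i,N}:=\frac{i+S(i)}{N+S(N)},\qquad 0<i<N,
\]
are distributed as an ordered uniform sample of size $N-1$. Let $U_1,U_2,\ldots$ be
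independent uniform variables on $(0,1)$, independent of~$S$. For a fixed $N$, the points
$V_{i,N}$ and $U_1,\ldots,U_n$ cut $(0,1)$ into $N+n$ gaps. By symmetry, given the relative
order of these points, $U_{n+1}$ is equally likely to split any one of the gaps. So the
gaps behave exactly like the row of cells, and we can realize all the urns at once by
letting $M_j(n)$ be the number of gaps to the left of $V_{N_j,N}$:
\begin{equation}\label{urn}
M_j(n)=N_j+nV_{N_j,N}+\phi_n(V_{N_j,N}),\qquad
\phi_n(y):=\sum_{i\le n}\bigl(\ind(U_i\le y)-y\bigr).
\end{equation}
We shall construct bridges together with $S$, and a Kiefer process together with
$\{U_i\}$, so that almost surely, for all large $N$ and $n$,
\begin{align}
\max_{0<i<N}\bigl|NV_{i,N}-i-N^{1/2}W^{0,N}(i/N)\bigr|&\le c\ln N,\label{A}\\
\sup_{0\le y\le1}|\phi_n(y)-K(y,n)|&\le c\ln^2n.\label{B}
\end{align}
This is enough. On the product of the two probability spaces, define $R_j$ and $R_j^*$ by
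\[
V_{N_j,N}=\hm_j+\frac{W^{0,N}(\hm_j)}{N^{1/2}}+\frac{\ln N}NR_j,\qquad
\phi_n(V_{N_j,N})=K(V_{N_j,N},n)+R_j^*\ln^2n.
\]
Then \eqref{urn} becomes \eqref{Main}, and \eqref{A}, \eqref{B} give~\eqref{Rem}.

We first couple a single variable. Let $Y$ have mean zero, distribution function $F_Y$,
and a density $f$ that is positive and piecewise continuous on a bounded open interval and
zero elsewhere. Its \emph{Stein kernel} is $\tau(y):=f(y)^{-1}\int_y^\infty xf(x)\,dx$.
Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

\begin{lemo}\label{L1}
Suppose that $|\tau(Y)-s^2|\le3(1+|Y|)$ a.s.\ for some $s\ge0$. Let $Z$ be the standard
normal variable $\Phi^{-1}(F_Y(Y))$, and let $D:=Y-sZ$. Then $\exn e^{|D|/50}\le3$.
\end{lemo}

\begin{proof}[Proof of Lemma~\ref{L1}]
We have $Y=T(Z)$, where $T$ is bounded and $T'=\varphi/f(T)>0$. Hence
\[
\int_z^\infty(T(x)-sx)\varphi(x)\,dx=\Bigl(\frac{\tau(T(z))}{T'(z)}-s\Bigr)\varphi(z),
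\]
and this function has Gaussian decay at both $\pm\infty$, since $\exn D=0$. Put
$\rho:=|\tau(Y)^{1/2}-s|$. For an integer $q\ge1$, integration by parts and the inequality
$T'+\tau/T'\ge2\tau^{1/2}$ give
\begin{equation}\label{mom}
\exn D^{2q}=(2q-1)\,\exn\Bigl[D^{2q-2}(T'(Z)-s)\Bigl(\frac{\tau(Y)}{T'(Z)}-s\Bigr)\Bigr]
\le(2q-1)\,\exn[D^{2q-2}\rho^2].
\end{equation}
Next, $\rho^2+s\rho\le2|\tau(Y)-s^2|\le6+6|D|+6s|Z|$, so either $\rho\le6|Z|$ or
$\rho^2\le6+6|D|$. As $\|Z^2\|_q\le q$, H\"older's inequality in~\eqref{mom} yields
\[
\|D\|_{2q}^2\le2q\|\rho^2\|_q\le2q\bigl(42q+6\|D\|_{2q}\bigr),
\]
whence $\|D\|_{2q}\le17q$. Using $(2q)!\ge(2q/e)^{2q}$, we get
$\exn e^{|D|/50}\le2\exn\cosh(D/50)\le2\sum_{q\ge0}(17e/100)^{2q}<3$.
\end{proof}

\begin{rema}\label{R1}\rm
Lattice variables are handled by smoothing. Let the probabilities $\pi_h=\pr(H=h)$ have
a finite interval of integers as their support, and suppose that
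\begin{equation}\label{rec}
(h-\nu)\pi_h=w(h-1)\pi_{h-1}-w(h)\pi_h,\qquad h\in\Z,
\end{equation}
for a number $\nu$ and a function~$w$. Summation gives $\exn H=\nu$ and
$\sum_{i>h}(i-\nu)\pi_i=w(h)\pi_h$. If $\theta$ is uniform on $(-\frac12,\frac12)$ and
independent of $H$, then $Y:=H-\nu+\theta$ has
$\tau(Y)=w(H)+\int_Y^{H-\nu+1/2}x\,dx$. Therefore
\begin{equation}\label{lat}
|\tau(Y)-w(H)|\le1+|Y|.
\end{equation}
\end{rema}

We now pass to paths. A \emph{dyadic interval} is a set $J=(i2^r,(i+1)2^r]$ with
$i,r\in\Z$, $i\ge0$. Its length is $|J|$, and its left and right halves are $J'$
and~$J''$. For a function $g$, let $g(A)$ be its increment over an interval $A$, let
$\Delta_Jg:=g(J')-g(J'')$, and let $g_r$ be its linear interpolation from the grid
$2^r\Z$. On a dyadic $J$ of length $2^r$, the difference $g_{r-1}-g_r$ is a tent function
of height $\Delta_Jg/2$, so
\begin{equation}\label{tent}
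|g_{r-1}(x)-g_r(x)|\le|\Delta_Jg|,\qquad x\in J.
\end{equation}

\begin{lemo}\label{L2}
Let $S(k)=X_1+\cdots+X_k$ have i.i.d.\ steps of one of the following two kinds:

{\rm(a)} $X_i+1$ is standard exponential; here we set $p:=1$ and let $\Gc$ be the trivial
$\sigma$-field;

{\rm(b)} $\pr(X_i=1)=\pr(X_i=-1)=p/2$ and $\pr(X_i=0)=1-p$, where $0<p\le1$; here we set
$\Gc:=\sigma(|X_i|:i\ge1)$.

\noindent
From $S$ and an independent sequence of uniform variables one can construct a random walk
$G$ with $N(0,p)$ steps, independent of $\Gc$, such that
\[
\pr\Bigl(\max_{k\le2^m}|S(k)-G(k)|>cm\Bigr)\le c\,4^{-m},\qquad m\ge1.
\]
\end{lemo}

\begin{proof}[Proof of Lemma~\ref{L2}]
Put $Q:=0$ in case (a) and $Q(k):=\sum_{i\le k}(|X_i|-p)$ in case~(b). Index the auxiliary
variables $\theta_J$, uniform on $(-\frac12,\frac12)$, by the dyadic intervals with
$|J|\ge2$. Let $\Fc_J$ be generated by $\Gc$, $S(J)$, the $X_i$ with $i\notin J$, and all
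the auxiliary variables except~$\theta_J$.

\smallskip
\emph{Step 1: one interval.} Fix $J$, and put $\la:=p|J|$ and
\[
\chi_J:=\la^{-1/2}\bigl(S(J')^2+S(J'')^2+Q(J')^2+Q(J'')^2\bigr)^{1/2}.
\]
Each of $|S(J)|$, $|Q(J)|$, $|\Delta_JQ|$ is at most $(2\la)^{1/2}\chi_J$. We apply
Lemma~\ref{L1}, conditionally on $\Fc_J$, to the variable $Y$ specified below, and claim
that the resulting $Z_J$ and $D_J$ satisfy
\begin{equation}\label{one}
|\Delta_JS-\la^{1/2}Z_J|\le c\bigl(1+|D_J|+Z_J^2+\chi_J^2\bigr)
\quad\mbox{whenever }\chi_J^2\le\la.
\end{equation}

In case (a), $\Delta_JS$ and $\la+S(J)$ are the difference and the sum of two independent
gamma variables of shape $\la/2$. Hence $\Delta_JS=(1+S(J)/\la)Y$, where $Y$ is
independent of $\Fc_J$ and has density proportional to $(\la^2-y^2)^{\la/2-1}$ on
$(-\la,\la)$. Its kernel is $\tau(y)=\la-y^2/\la$, so Lemma~\ref{L1} applies with
$s^2=\la$. Now \eqref{one} follows from
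\[
\Delta_JS-\la^{1/2}Z_J=(1+S(J)/\la)D_J+\la^{-1/2}S(J)Z_J .
\]

In case (b), let $a$ and $b$ count the nonzero steps in $J'$ and $J''$. Then
$t:=a+b=\la+Q(J)$ and $a-b=\Delta_JQ$, and $J$ contains $u:=(t+S(J))/2$ positive steps.
(If $t=0$, read all fractions with denominator $t$ as zero.) Given $\Fc_J$, the number $H$
of positive steps in $J'$ has probabilities $\pi_h\propto\binom ah\binom b{u-h}$. Since
$(a-h+1)(u-h+1)\pi_{h-1}=h(b-u+h)\pi_h$, relation \eqref{rec} holds with
\[
\nu=au/t,\qquad w(h)=(a-h)(u-h)/t.
\]
We have $|w'|\le2$ on $[0,a\wedge u]$. So, by~\eqref{lat}, Lemma~\ref{L1} applies to
$Y=H-\nu+\theta_J$ with $s^2=w(\nu)$. Substitution gives
\[
\Delta_JS=4(sZ_J+D_J-\theta_J)+\frac{S(J)\Delta_JQ}t,\qquad
16s^2=t\Bigl(1-\frac{(\Delta_JQ)^2}{t^2}\Bigr)\Bigl(1-\frac{S(J)^2}{t^2}\Bigr).
\]
As $|S(J)|\le t$, $|\Delta_JQ|\le t$ and $|t-\la|=|Q(J)|$, we have
\begin{gather*}
|4s-\la^{1/2}|\le\frac{|16s^2-\la|}{\la^{1/2}}
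\le\frac{|Q(J)|+|\Delta_JQ|+|S(J)|}{\la^{1/2}}\le5\chi_J,\\
\frac{|S(J)\Delta_JQ|}t\le\frac{(|S(J)|+|Q(J)|)\,|\Delta_JQ|}\la\le4\chi_J^2,
\end{gather*}
and \eqref{one} follows again.

\smallskip
\emph{Step 2: the Gaussian walk.} List finitely many dyadic intervals in order of
nonincreasing length. If $I$ precedes $J$, each half of $I$ either contains $J$ or is
disjoint from it, so $(Z_I,D_I)$ is $\Fc_J$-measurable. Successive conditioning shows that
the $Z_J$ are i.i.d.\ standard normal, jointly independent of $\Gc$, and that
\begin{equation}\label{Dsum}
\exn\exp\Bigl(\frac1{50}\sum_{J\in\mathcal J}|D_J|\Bigr)\le3^{\#\mathcal J}
\end{equation}
for every finite family~$\mathcal J$. The Haar vectors
$e_J:=|J|^{-1/2}(\ind_{J'}-\ind_{J''})$ form an orthonormal basis of
$\ell^2(\{1,2,\ldots\})$, because a sequence orthogonal to all of them is constant. So the
variables $p^{1/2}\sum_JZ_Je_J(i)$, $i\ge1$, are i.i.d.\ $N(0,p)$. Take them as the steps
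of~$G$. Then $\Delta_JG=(p|J|)^{1/2}Z_J$, and the left side of \eqref{one} is
$|\Delta_JF|$, where $F:=S-G$.

\smallskip
\emph{Step 3: adding the errors.} A step of any of the walks $\Psi=S,Q,G$ has moment
generating function at most $e^{p\kappa^2}$ for $|\kappa|\le1/2$. Chernoff's bound with
$\kappa=\pm\frac12(x/v)^{1/2}$ gives, for an interval $A$ with integer endpoints and $x>0$,
\begin{equation}\label{Ch}
\pr\bigl(\Psi(A)^2\ge vx\bigr)\le2e^{-x/4}\qquad\mbox{if }v\ge\max(x,p|A|).
\end{equation}
Fix $m\ge1$ and $1\le k\le2^m$. Let $J_r$ be the dyadic interval of length $2^r$
containing~$k$, put $L:=256m$, and let $l:=m\wedge\min\{r\ge1:p2^r\ge L\}$.
By~\eqref{tent},
\begin{equation}\label{chain}
|F(k)-F_m(k)|\le|F(k)-F_l(k)|+\sum_{l<r\le m}|\Delta_{J_r}F|.
\end{equation}
We show that this is $O(m)$ outside an event of probability $O(8^{-m})$.

The first term on the right is at most $|F(A)|+|F(B)|$, where $A$ and $B$ are the two
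pieces into which $k$ cuts~$J_l$. Since $p|J_l|\le2L$, it is covered by \eqref{Ch} with
$v=x=2L$.

For the sum we may assume $l<m$. The intervals $A_l:=J_l$ and
$A_r:=J_r\setminus J_{r-1}$, $l<r\le m$, are disjoint, and $p|A_r|\ge L$. So the variables
$z_r:=S(A_r)/(p|A_r|)^{1/2}$ are independent, and integrating \eqref{Ch} gives
$\exn e^{(z_r^2\wedge L)/8}\le3$. Consequently,
\[
\pr\Bigl(\sum z_r^2\ge L/8\Bigr)=\pr\Bigl(\sum(z_r^2\wedge L)\ge L/8\Bigr)
\le3^me^{-L/64}\le8^{-m}.
\]
The variables $y_r:=S(J_r)/(p|J_r|)^{1/2}$ satisfy $y_l=z_l$ and
$y_r^2=\frac12(y_{r-1}+z_r)^2\le\frac34y_{r-1}^2+\frac32z_r^2$, whence
$\sum y_r^2\le6\sum z_r^2$. The contribution of $S$ to $\sum_{r>l}\chi_{J_r}^2$ is
therefore $\frac12\sum_{r>l}(y_{r-1}^2+z_r^2)\le4\sum z_r^2$. The same argument applies
to~$Q$. Thus, outside an event of probability $O(8^{-m})$,
\[
\sum_{l<r\le m}\chi_{J_r}^2\le L,\qquad\sum_{l<r\le m}|D_{J_r}|\le L,\qquad
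\sum_{l<r\le m}Z_{J_r}^2\le L.
\]
The last two bounds come from Markov's inequality, using \eqref{Dsum} and
$\exn e^{Z_J^2/4}=2^{1/2}$. The first ensures that $\chi_{J_r}^2\le p|J_r|$, so
\eqref{one} applies to every term of the sum in~\eqref{chain}, and that sum is $O(m)$.

By a union bound, outside an event of probability $O(4^{-m})$ we now have
\[
|F(k)-k2^{-r}F(2^r)|\le cr\qquad\mbox{for all }r\ge m,\ k\le2^r.
\]
Taking $k=2^{r-1}$ shows that consecutive terms of the sequence $2^{-r}F(2^r)$ differ by
$O(r2^{-r})$. The sequence tends to zero a.s.\ by the law of large numbers, so
$F(2^m)=O(m)$. The case $r=m$ of the last display then gives the lemma.
\end{proof}

It remains to deduce \eqref{A} and \eqref{B}.

\smallskip
\emph{The bridges.} Take $G$ from case (a), extend it to a standard Brownian motion $W$ by
inserting independent bridges between the integers, and set
$W^{0,N}(y):=N^{-1/2}(W(Ny)-yW(N))$. Lemma~\ref{L2}, bound \eqref{Ch} with $v=N$ and
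$x=12\ln N$, and the Borel--Cantelli lemma show that a.s., for all large~$N$,
\[
\max_{i\le N}|S(i)-W(i)|\le c\ln N,\qquad\max_{i\le N}S(i)^2\le12N\ln N.
\]
This gives \eqref{A}, since uniformly in $i$
\[
NV_{i,N}-i=\frac{S(i)-iS(N)/N}{1+S(N)/N}
=S(i)-\frac iNS(N)+O(\ln N)=N^{1/2}W^{0,N}(i/N)+O(\ln N).
\]

\smallskip
\emph{The Kiefer process.} For each dyadic $I\subset(0,1]$, the sequence
\[
S_I(n):=\Delta_I\phi_n=\sum_{i\le n}\bigl(\ind_{I'}(U_i)-\ind_{I''}(U_i)\bigr)
\]
is a walk of kind (b), with $p=|I|$ and $\Gc=\Gc_I:=\sigma(\ind_I(U_i):i\ge1)$. Let $G_I$
be its Gaussian walk, using independent auxiliary variables for different~$I$.

The walks $G_I$ are independent. Indeed, if $\tilde I\ne I$ and $|\tilde I|\ge|I|$, then
$\ind_{\tilde I'}-\ind_{\tilde I''}$ is constant on~$I$. So, given $\Gc_I$, the walks
$S_{\tilde I}$ depend only on the points $U_i$ outside $I$, while $S_I$ depends only on
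those inside. Hence $G_I$ is conditionally independent of the family of all such
$G_{\tilde I}$, given~$\Gc_I$. Being independent of $\Gc_I$, it is independent of that
family.

For a Kiefer process $K$, the covariance formula shows that the sequences
$\{\Delta_IK(\cdot,n)\}_{n\ge0}$ are also independent walks with $N(0,|I|)$ steps.
Sampling $K$ from its conditional law given these sequences, we may therefore assume that
$\Delta_IK(\cdot,n)=G_I(n)$ for all $I$ and~$n$.

There are fewer than $2^m$ intervals $I$ with $|I|>2^{-m}$. By Lemma~\ref{L2} and the
Borel--Cantelli lemma, a.s.\ for all large $m$ we have $|S_I(n)-G_I(n)|\le cm$ for all
these $I$ and all $n\le2^m$. The function $\phi_n-K(\cdot,n)$ vanishes at $0$ and $1$, so
$m$ applications of \eqref{tent} give
\[
|\phi_n(y)-K(y,n)|\le cm^2,\qquad y\in2^{-m}\Z\cap[0,1],\quad n\le2^m.
\]
Finally, consider a cell $[y_-,y_+]$ of this grid. Since $\phi_n(y)+ny$ is nondecreasing,
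$\phi_n(y_-)-1\le\phi_n(y)\le\phi_n(y_+)+1$ on the cell. Since $K(\cdot,n)$ has the law of
$y\mapsto n^{1/2}(W(y)-yW(1))$, the reflection principle shows that $|K(y,n)-K(y_-,n)|$
exceeds $2m$ somewhere on the cell with probability at most $4e^{-m^2/2}$. There are $4^m$
choices of $n$ and the cell, and $\sum_m4^me^{-m^2/2}<\infty$. So a.s., for all large $m$,
the bound $cm^2$ holds for every $y\in[0,1]$. Choosing $m=\lceil\log_2n\rceil$
gives~\eqref{B} and completes the proof of Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Constants may now depend on $d$ and~$\delta$. We quote two textbook facts about the normal
law. First, the $\eta$-neighborhood of the boundary of a convex set in $\R^d$ has standard
normal measure at most $c(d)\eta$ \cite[Section~3]{BhRa76}. Second, for every Borel
$B\subset\R$, Stein's equation $g'(x)-xg(x)=\ind_B(x)-\int_B\varphi$ has an absolutely
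continuous solution with $|g'|\le2$ \cite[Theorem~3.3.1]{NoPe12}. Substituting $x=Y/s$ and
integrating by parts bounds the total variation distance:
\begin{equation}\label{TV}
d_{TV}\bigl(Y,N(0,s^2)\bigr)\le2\exn|\tau(Y)/s^2-1|.
\end{equation}

Put $\sigma^2:=n(N+n)/N$ and $\varepsilon:=\sigma/n=(1/n+1/N)^{1/2}$, so that $\sigma\ge1$
and $1/\sigma\le\varepsilon\le2$. Let $\Xi_j:=M_j(n)-(N+n)\hm_j$ and
$\zeta_j:=\sigma W^0(\hm_j)$, with $\Xi_0=\zeta_0=0$. Since $V_{N_j,N}$ has mean $\hm_j$
and variance at most $1/N$, \eqref{urn} gives $\exn\Xi_j^2\le n+n^2/N=\sigma^2$. Given the
earlier coordinates, $\zeta_j$ has law $N(\gamma_j\zeta_{j-1},s_j^2)$, where
\[
\gamma_j:=\frac{1-\hm_j}{1-\hm_{j-1}},\qquad
s_j^2:=\sigma^2\mu_j\gamma_j\ge\delta^2\sigma^2,\qquad1\le j\le d.
\]

In the construction \eqref{urn}, all vectors of counts of $U_1,\ldots,U_n$ in the $N$
initial gaps are equally likely. So, given $\Xi_1,\ldots,\Xi_{j-1}$, the variable
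$H:=\xi_j(n)-\al_j$ has probabilities
$\pi_h\propto\binom{a+h-1}h\binom{b+t-h-1}{t-h}$, $0\le h\le t$, where $a=\al_j$,
$b=N-N_j$ and $t=n(1-\hm_{j-1})-\Xi_{j-1}$. Since
$(a+h-1)(t-h+1)\pi_{h-1}=h(b+t-h)\pi_h$, relation \eqref{rec} holds with $\nu=at/(a+b)$
and $w(h)=(a+h)(t-h)/(a+b)$. In terms of the $\Xi_j$,
\[
H-\nu=\Xi_j-\gamma_j\Xi_{j-1},\qquad
\frac{w(H)}{s_j^2}=\Bigl(1+\frac{\Xi_j-\Xi_{j-1}}{(N+n)\mu_j}\Bigr)
\Bigl(1-\frac{\Xi_j}{n(1-\hm_j)}\Bigr).
\]
Let $\Xi_j^*:=\Xi_j+\theta_j$, where the $\theta_j$ are i.i.d.\ uniform on
$(-\frac12,\frac12)$ and independent of the urn; note that $\Xi_j^*$ determines~$\Xi_j$.
By \eqref{lat} and the last display, the conditional Stein kernel of $Y=H-\nu+\theta_j$
satisfies
\[
\exn|\tau(Y)/s_j^2-1|\le c(\varepsilon+\varepsilon^2+1/\sigma)\le c\varepsilon.
\]
By \eqref{TV}, the law of $\Xi_j^*$ given $\Xi_1^*,\ldots,\Xi_{j-1}^*$ is at expected
distance at most $c\varepsilon$ from $N(\gamma_j\Xi_{j-1},s_j^2)$. Replacing $\Xi_{j-1}$
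by $\Xi_{j-1}^*$ in this normal law adds at most $1/s_j\le c\varepsilon$. Coupling the
coordinates one after another, we obtain $d_{TV}(\bs\Xi^*,\bs\zeta)\le c\varepsilon$.

If exactly one of $\bs\Xi$ and $\bs\Xi^*$ lies in $\sigma A$, then $\bs\Xi^*$ lies in the
$d^{1/2}$-neighborhood $E$ of the boundary of~$\sigma A$. The linear bijection
$\bs x\mapsto((x_j-\gamma_jx_{j-1})/s_j)_{j=1}^d$, with $x_0:=0$, makes $\bs\zeta$
standard normal, preserves convexity, and has norm at most $2/(\delta\sigma)$. Hence
$\pr(\bs\zeta\in E)\le c/\sigma$, and
\[
|\pr(\bs\Xi\in\sigma A)-\pr(\bs\zeta\in\sigma A)|
\le2d_{TV}(\bs\Xi^*,\bs\zeta)+\pr(\bs\zeta\in E)\le c(n^{-1/2}+N^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
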